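\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\a{\alpha}
\def\R{\mathbb R}
\def\Y{\mathcal Y}
\def\A{\mathcal A}
\def\dd{\,{\rm d}}
\def\spr{\operatorname{r}}

\begin{document}

\title[Nonuniqueness for semilinear heat equations]{Nonuniqueness for semilinear heat equations with and without memory. The full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semilinear heat equation, Caputo derivative, nonuniqueness, self-similar solutions, Joseph--Lundgren exponent.}
\subjclass[2020]{35A02, 35C06, 35K58, 35R11.}

\begin{abstract}
We prove that the Cauchy problem for $\partial_t^\a u-\Delta u=u^p$ in $\R^N$, $0<\a\le1$, lacks uniqueness in $L^q$ whenever $1\le q<N(p-1)/2$. For $\a=1$ this was known for $p$ below the Joseph--Lundgren exponent. For the Caputo derivative, $\a<1$, it answers, in the case of the Laplacian, a question of Cort\'azar, Quir\'os and Wolanski. The proof rests on estimates, different in each space-time scale, for a branch of self-similar solutions which are not radial when $p$ is large.
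\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Goal}
Let $N\ge1$, $p>1$ and $\a\in(0,1]$. We are concerned with uniqueness for
\begin{equation}\label{eq:problem}
\partial_t^\a u-\Delta u=|u|^{p-1}u\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0\quad\text{in }\R^N.
\end{equation}
For $\a=1$ this is the classical semilinear heat equation. For $\a<1$ the equation has memory, through the Caputo derivative
$$
\partial_t^\a u(x,t)=\frac1{\Gamma(1-\a)}\,\partial_t\int_0^t\frac{u(x,s)-u_0(x)}{(t-s)^\a}\dd s.
$$
Set
$$
a:=\frac2{p-1},\qquad \theta:=\frac\a2,\qquad \ell:=\frac Na=\frac{N(p-1)}2,
$$
so that $ap=a+2$. The scaling $u\mapsto R^au(Rx,R^{1/\theta}t)$ preserves both the equation and the $L^\ell$ norm of the datum. We will show that uniqueness fails in \emph{every} space $L^q(\R^N)$ with $1\le q<\ell$. This range is nonempty if and only if $p>1+2/N$, that is, $a<N$. We assume this from now on.

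By a solution we mean a \emph{mild} one, that is, a function satisfying
\begin{equation}\label{eq:mild}
u(\cdot,t)=Z(\cdot,t)*u_0+\Y(|u|^{p-1}u)(\cdot,t),\qquad \Y f(\cdot,t):=\int_0^tY(\cdot,t-s)*f(\cdot,s)\dd s,
\end{equation}
where $Z$ and $Y$ are the kernels of the linear problem. All the solutions below are nonnegative and satisfy~\eqref{eq:mild} at every point with $x\ne0$, $t>0$. As usual, they also solve~\eqref{eq:problem} in the sense of distributions.

\medskip
\noindent\emph{Notation. } $S$ is the unit sphere of $\R^N$, and $\R^N_*=\R^N\setminus\{0\}$. The spectral radius of an operator $T$ is $\spr(T)$.

\subsection{The kernels $Z$ and $Y$. Critical exponents}
Let $G$ be the Gauss kernel. If $\a=1$, then $Z=Y=G$. If $\a<1$, then
$$
Z(x,t)=\int_0^\infty\Phi(\tau)G(x,\tau t^\a)\dd\tau,\qquad Y(x,t)=\a t^{\a-1}\int_0^\infty\tau\Phi(\tau)G(x,\tau t^\a)\dd\tau,
$$
where $\Phi$ is a probability density with $\int_0^\infty\tau^\gamma\Phi(\tau)\dd\tau=\Gamma(1+\gamma)/\Gamma(1+\a\gamma)$ for $\gamma>-1$; see for instance~\cite{ZS}. In particular both kernels are positive.

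Suppose that $|f(x)|\le|x|^{-\gamma}$, $0\le\gamma<N$. Then $|\nabla^jG(\cdot,\tau)*f|\le C\tau^{-j/2}(|x|+\sqrt\tau)^{-\gamma}$. Hence, for $j\in\{0,1\}$,
\begin{equation}\label{eq:kernels}
|\nabla^jZ(\cdot,t)*f|+t^{1-\a}|\nabla^jY(\cdot,t)*f|\le Ct^{-\theta(j+e)}|x|^{e-\gamma}\quad\text{if }0\le e\le\gamma,\ j+e<2.
\end{equation}
In the exterior region, $|x|\ge t^\theta$, the best choice is $e=0$. In the inner region, $|x|\le t^\theta$, one wants $e$ large, and here memory sets a limit: if $\a<1$ and $a\ge2$, then $Z(\cdot,t)*|x|^{-a}$ is unbounded for all $t$. We therefore allow a different power of $|x|$ in each region. Fix $b$, $m$ and $b'$ such that
$$
\frac ap<b<\min\Big\{a,\frac Np\Big\},\qquad m=bp,\qquad \max\{m-2,0\}<b'<b.
$$
Then $a<m<\min\{N,a+2\}$ and $a-b<m-b<2$. A function is \emph{self-similar}, with profile $U$, if
$$
u(x,t)=t^{-\theta a}U(y),\qquad y=xt^{-\theta}.
$$
Profiles will belong to the Banach space
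$$
X=\{U\in C(\R^N_*):|y|^bU(y)\to0\text{ as }y\to0\text{ and as }|y|\to\infty\},\qquad\|U\|=\sup|y|^b|U(y)|.
$$

Two further exponents are relevant. One is Sobolev's, $p_S=(N+2)/(N-2)_+$. The other is the Joseph--Lundgren exponent $p_{JL}$, finite only for $N\ge11$, which is characterized by
$$
p<p_{JL}\iff N<2+2a\big(p+\sqrt{p^2-p}\big).
$$
A function $V\ge0$ is \emph{stable} in an open set $\mathcal O$ if $\int pV^{p-1}\xi^2\le\int|\nabla\xi|^2$ for all $\xi\in C_c^\infty(\mathcal O)$. By a theorem of Farina~\cite{Fa}, if $p<p_{JL}$ the only stable $C^2$ solution to $-\Delta V=V^p$ in $\R^N$ is $V\equiv0$. We will only use the following particular case:
\begin{equation}\label{eq:Farina}
0\le V\in C^2(\R^d)\text{ stable},\quad-\Delta V=V^p,\quad d\le2a+4\quad\Longrightarrow\quad V\equiv0.
\end{equation}
If $d\le2$ stability is not needed, since nonnegative superharmonic functions are constant.

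\subsection{Precedents and statement of results}
For $\a=1$, uniqueness holds in $C([0,T];L^q)$ if $q>\ell$ and $q\ge p$, and also if $q=\ell>p$; see~\cite{We,BC}. Haraux and Weissler~\cite{HW} proved in 1982 that it fails for $1\le q<\ell$ if $p<p_S$. Several solutions with the same homogeneous datum, which does not belong to any $L^q(\R^N)$, were obtained in various subranges of $p<p_{JL}$ in~\cite{GV,SW,Na}. Glogi\'c, Hofmanov\'a, Lange and Luongo~\cite{GHLL}, implementing the program of Jia and \v Sver\'ak~\cite{JS}, proved nonuniqueness in $L^q$, $q<\ell$, for all $p<p_{JL}$. Their proof starts from an unstable radial self-similar solution, which is not available for $p\ge p_{JL}$. As far as we know, that range has remained open.

For $\a<1$, Cort\'azar, Quir\'os and Wolanski~\cite{CQW2} proved uniqueness, in large dimensions, if $q>\ell$ and $q\ge p$. They asked whether it may fail for $q<\ell$~\cite[\S1.4.3]{CQW2}. Their question also includes fractional powers of the Laplacian, which we do not treat.

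Our first result bounds a whole branch of self-similar solutions, up to its end.

\begin{teo}[\sc Uniform rates]\label{teo:rates}
There exist a nontrivial function $0\le h\in C^\infty(\R^N_*)$, homogeneous of degree $-a$, and $\lambda^*\in(0,\infty)$ with the following property. Problem~\eqref{eq:problem} with $u_0=\lambda h$, $\lambda>0$, has a positive self-similar solution with profile in $X$ if and only if $\lambda\le\lambda^*$. In that case there is a minimal one, $u_\lambda$, and, with $C$ independent of $\lambda$,
\begin{equation}\label{eq:rates}
u_\lambda(x,t)\le C\begin{cases}
|x|^{-a},&|x|\ge t^{\a/2},\\
t^{-\a(a-b)/2}|x|^{-b},&|x|\le t^{\a/2}.
\end{cases}
\end{equation}
\end{teo}

Since the branch stays bounded, it has to turn back at $\lambda^*$.

\begin{teo}[\sc Self-similar solutions]\label{teo:selfsimilar}
For every $\lambda<\lambda^*$ close enough to $\lambda^*$ there is a second self-similar solution $\widehat u>u_\lambda$ with datum $\lambda h$ and profile in $X$.
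\end{teo}

Both solutions survive a truncation of the datum. This gives the main result.

\begin{teo}[\sc Nonuniqueness in $L^q$]\label{teo:main}
Let $N\ge1$, $\a\in(0,1]$ and $p>1+2/N$. There is a compactly supported datum, $0\le u_0\le C|x|^{-a}$, for which~\eqref{eq:problem} has two global solutions $0<u_1<u_2$ such that
$$
u_1,u_2\in C([0,\infty);L^q(\R^N))\quad\text{for all }1\le q<\frac{N(p-1)}2.
$$
Both satisfy the bound~\eqref{eq:rates}. If $\a=1$ they are classical for $t>0$, and $u_i\le Ct^{-1/(p-1)}$.
\end{teo}

\noindent\emph{Remark. } For $\a=1$, $N\ge3$ and $p>N/(N-2)$ we have $\ell>p$. Thus uniqueness in $C([0,T];L^q(\R^N))$ holds if and only if $q\ge\ell$.

\medskip

Scale-dependent rates already appear in the study of the linear problem in~\cite{CQW1}. There Duhamel's integral is estimated separately in each space-time scale, with its own rate, and well inside the diffusive scale the recent past acts like a stationary potential. This suggests the form of~\eqref{eq:rates}, whose proof has three parts. Concentration at the origin, which is what happens for radial data if $\a=1$ and $p\ge p_{JL}$, has a fixed cost in an energy defined on $S$. We prevent it by concentrating $h$ near a subsphere of codimension just large enough for Sobolev's inequality to fail. Concentration at intermediate distances then takes place in so few effective dimensions that~\eqref{eq:Farina} applies. The exterior region is controlled by a barrier.

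We also borrow several tools. Minimal self-similar branches were considered for $\a=1$ by Naito~\cite{Na}, and the turning point argument is that of Crandall and Rabinowitz~\cite{CR}. The rescaling method is due to Gidas and Spruck~\cite{GS}. The energy combines the Emden--Fowler functional of~\cite{BVV} with a history term as in~\cite{Da}. Angular monotonicity was used to lower the effective dimension of a supercritical problem in~\cite{BCNW}. The idea that a weak instability is compatible with truncation is taken from~\cite{JS,GHLL}.

\section{The minimal branch}

This section contains the facts that hold for any nontrivial $0\le h\in C^\infty(\R^N_*)$ homogeneous of degree $-a$. For $\nu\ge0$ let
\begin{equation}\label{eq:K}
K_\nu F(y)=\int_0^1\int_{\R^N}Y(y-z,1-s)s^{\theta(\nu-ap)}F(zs^{-\theta})\dd z{\rm d}s,\qquad K=K_0.
\end{equation}
By scaling, $\Y$ maps $t^{\theta(\nu-ap)}F(xt^{-\theta})$ to $t^{\theta(\nu-a)}(K_\nu F)(xt^{-\theta})$. Thus the profiles we are looking for are the solutions $U\in X$ to
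\begin{equation}\label{eq:profile}
U=\lambda H+K(U_+^p),\qquad H:=Z(\cdot,1)*h.
\end{equation}
For $\lambda>0$ they are automatically positive.

Let $X_m$ be the space of functions $F\in C(\R^N_*)$ with $\|F\|_m:=\sup|y|^m|F|<\infty$. Since $\theta(m-ap)>-\a\ge-1$, we may integrate~\eqref{eq:kernels} in time to get
\begin{equation}\label{eq:K.bound}
|\nabla^jK_\nu F(y)|\le C\|F\|_m|y|^{e-m}\quad\text{if }j\in\{0,1\},\ 0\le e\le m,\ j+e<2.
\end{equation}
Taking $e=0$ and $e=m-b'$, Arzel\`a--Ascoli shows that $K_\nu:X_m\to X$ is compact. In the same way, \eqref{eq:kernels} gives
\begin{equation}\label{eq:Z.in.X}
Z(\cdot,1)*f\in X\quad\text{if }|f|\le C|x|^{-\gamma},\ b<\gamma\le a.
\end{equation}
In particular $H\in X$. The map $U\mapsto U_+^p$ is $C^1$ from $X$ to $X_m$. Therefore, for $0<U\in X$, the operators
$$
T_\nu[U]W:=K_\nu(pU^{p-1}W),\qquad T[U]:=T_0[U],
$$
are compact in $X$ and depend continuously on $U$. They map nontrivial nonnegative functions to everywhere positive ones.

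We will use the Krein--Rutman theorem in this form: if $T$ is compact and positive in $X$ and $\spr(T)>0$, then $\spr(T)$ is an eigenvalue of $T$ and of $T^*$, with nonnegative eigenvectors. Notice that nonnegative elements of $X^*$ are measures in $\R^N_*$.

Finally, let
$$
\Theta(y)=\min\{|y|^{-b},|y|^{-a}\},\qquad M(U)=\sup U/\Theta.
$$
Estimate~\eqref{eq:rates} says that $M$ is bounded along the branch.

\begin{lema}\label{lem:regularity}
Let $U\in X$ solve~\eqref{eq:profile} with $\lambda>0$. Let $u$ be the corresponding self-similar solution, extended by $u_0=\lambda h$ for $t\le0$.
\begin{itemize}
\item[(i)] $M(U)<\infty$, and $|y|^{a+1}|\nabla U(y)|\to0$ as $y\to0$.
\item[(ii)] As $t\to0^+$, $u(\cdot,t)\to u_0$ in $C^1_{\rm loc}(\R^N_*)$, and $u(\cdot,t)-u_0=O(t^\a)$ on $S$.
\item[(iii)] With $c_0=\a-1-\theta(N-a)$, there is a function $J$ such that
\begin{equation}\label{eq:elliptic}
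-\Delta U=U^p+c_0J+\theta\operatorname{div}(yJ)\quad\text{in }\mathcal D'(\R^N),\qquad|J(y)|\le2M(U)|y|^{-a}.
\end{equation}
\item[(iv)] $U\in C^2(\R^N_*)$, and $\partial_t^\a u-\Delta u=u^p$ pointwise for $x\neq0$, $t>0$. If $\a<1$,
\begin{equation}\label{eq:Marchaud}
\partial_t^\a u(x,t)=c_\a\int_{-\infty}^t\frac{u(x,t)-u(x,s)}{(t-s)^{1+\a}}\dd s,\qquad c_\a=\frac\a{\Gamma(1-\a)}.
\end{equation}
\end{itemize}
\end{lema}

\begin{proof}
(i) By~\eqref{eq:kernels}, $H+|\nabla H|\le C|y|^{-a}$. The first claim follows from~\eqref{eq:K.bound} with $j=e=0$. For the second take $j=1$ and $e\ge0$ with $m-a-1<e<\min\{1,m\}$.

(ii) Let $\Omega\Subset\R^N_*$, and let $\chi\in C_c^\infty(\R^N_*)$ be equal to $1$ near $\overline\Omega$. We split $u_0$ and $u^p$ by means of $\chi$. We have $\chi u_0\in C_c^\infty$, and $\chi u^p$ is bounded, because $u\le M(U)|x|^{-a}$. To these pieces we apply, respectively,
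$$
\|G(\cdot,\tau)*f-f\|_{C^2}\le C\tau\|f\|_{C^4},\qquad\|G(\cdot,\tau)*f\|_{C^{1,1/2}}\le C(1+\tau^{-3/4})\|f\|_\infty.
$$
The remaining pieces vanish near $\overline\Omega$, and are bounded by $C|x|^{-a}$ and $Ct^{\theta(m-ap)}|x|^{-m}$. If $f$ vanishes in a fixed neighborhood of $\overline\Omega$ and $|f|\le|x|^{-\gamma}$, $0\le\gamma<N$, then $\|G(\cdot,\tau)*f\|_{C^2(\Omega)}\le C\tau$. Integrating against $\Phi$ and in time we get, for bounded $t$,
\begin{equation}\label{eq:annulus}
\|u(\cdot,t)-u_0\|_{L^\infty(\Omega)}\le Ct^\a,\qquad\|u(\cdot,t)-u_0\|_{C^{1,1/2}(\Omega)}\le Ct^{\a/4}.
\end{equation}

(iii) Let $J=U-u_0$ if $\a=1$, and
$$
J(y)=\frac1{\Gamma(1-\a)}\int_0^1\frac{u(y,s)-u_0(y)}{(1-s)^\a}\dd s\quad\text{if }\a<1.
$$
Then $\partial_t^\a u=\partial_t\big(t^{1-\a-\theta a}J(xt^{-\theta})\big)$, which gives the equation. The bound holds because $u$, and hence $u_0$, lie between $0$ and $M(U)|x|^{-a}$.

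(iv) By~\eqref{eq:annulus}, $U,J\in C^{1,1/2}_{\rm loc}(\R^N_*)$, and Schauder's estimates apply to~\eqref{eq:elliptic}. Formula~\eqref{eq:Marchaud} is valid for any bounded function which is $C^1$ for $t>0$ and equals its datum for $t\le0$.
\end{proof}

It will be useful to restrict the equation to $|x|=1$. For $\omega\in S$,
\begin{equation}\label{eq:dictionary}
u(\omega,t)=|y|^aU(y)\quad\text{with }y=t^{-\theta}\omega,\qquad u(r\omega,t)=r^{-a}u(\omega,tr^{-1/\theta}).
\end{equation}
So $r\partial_r$ acts as $-a-D$, where $D=\theta^{-1}t\partial_t$. Writing $\Delta$ in polar coordinates,
\begin{equation}\label{eq:sphere}
\A u:=\partial_t^\a u-D^2u+c_1Du-\Delta_Su+c_2u=u^p\quad\text{in }S\times(0,\infty),
\end{equation}
with $c_1=N-2-2a$ and $c_2=a(N-2-a)$.

Let $\lambda^*=\lambda^*(h)$ be the supremum of those $\lambda$ for which~\eqref{eq:profile} has a solution in $X$.

\begin{lema}\label{lem:branch}
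We have $0<\lambda^*<\infty$. For $0<\lambda<\lambda^*$ there is a minimal solution $U_\lambda$, which increases with $\lambda$, and $\spr(T[U_\lambda])\le1$. Moreover, there is a self-similar function $\psi$, with a nonnegative datum and a positive profile $\Psi\in X\cap C^2(\R^N_*)$, such that
\begin{equation}\label{eq:linearized}
\Psi\ge K(pU_\lambda^{p-1}\Psi),\qquad\partial_t^\a\psi-\Delta\psi\ge pu_\lambda^{p-1}\psi\quad\text{for }x\ne0,\ t>0.
\end{equation}
\end{lema}

\begin{proof}
The implicit function theorem at $(U,\lambda)=(0,0)$ gives $\lambda^*>0$. If $\lambda<\lambda^*$, the iterates $U^0=0$, $U^{j+1}=\lambda H+K((U^j)^p)$ increase, and lie below any solution with parameter $\lambda'\ge\lambda$. By compactness they converge in $X$, and the limit is the minimal solution.

Take $\lambda'\in(\lambda,\lambda^*)$ and $\Psi=U_{\lambda'}-U_\lambda\ge(\lambda'-\lambda)H>0$. Convexity gives~\eqref{eq:linearized}. If $\spr(T[U_\lambda])>0$, integrating the first inequality against the Krein--Rutman measure yields $\spr(T[U_\lambda])\le1$.

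Finally, fix a nontrivial $0\le\chi\in C_c(\R^N_*)$. Then $T[U_\lambda]\chi\ge\lambda^{p-1}K(H^{p-1}\chi)\ge c\lambda^{p-1}\chi$, with $c>0$ independent of $\lambda$. Hence $c\lambda^{p-1}\le\spr(T[U_\lambda])\le1$.
\end{proof}

\section{Inner and intermediate scales}

Here we choose $h$, and prove that $U_\lambda/\Theta$ can only have a large maximum far from the origin. We start with an estimate for
$$
I(U):=\int_{\R^N}|y|^{2a-N}(aU+y\cdot\nabla U)^2\dd y.
$$
This quantity is invariant under $U\mapsto\rho^aU(\rho\,\cdot)$, and vanishes only for functions homogeneous of degree $-a$.

\begin{lema}\label{lem:energy}
If $c_1>0$, every solution $U\in X$ to~\eqref{eq:profile} with $\lambda>0$ satisfies
$$
c_1I(U)\le\mathcal E(\lambda h),\qquad\text{where}\quad\mathcal E(f):=\int_S\Big(\frac12|\nabla_Sf|^2+\frac{c_2}2f^2-\frac{f^{p+1}}{p+1}\Big).
$$
\end{lema}

\begin{proof}
Let $P=0$ if $\a=1$, and
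$$
P(\omega,t)=\frac{c_\a}2\int_{-\infty}^t\frac{(u(\omega,t)-u(\omega,s))^2}{(t-s)^{1+\a}}\dd s\quad\text{if }\a<1.
$$
In both cases $P\ge0$ and $P_t\le u_t\,\partial_t^\a u$. For $\a<1$ this follows from~\eqref{eq:Marchaud} on differentiating, since the kernel decreases with $t$. Multiplying~\eqref{eq:sphere} by $u_t=\theta t^{-1}Du$ we thus get
\begin{equation}\label{eq:Lyapunov}
\frac{\rm d}{{\rm d}t}\Big(\mathcal E(u(\cdot,t))-\frac12\int_S(Du)^2+\int_SP\Big)\le-\frac{c_1\theta}t\int_S(Du)^2.
\end{equation}
By~\eqref{eq:dictionary}, the integral of the right-hand side over $(0,\infty)$ is $-c_1I(U)$.

As $t\to\infty$, the functions $u$, $\nabla_Su$ and $Du$ tend to zero on $S$, by Lemma~\ref{lem:regularity}(i). As $t\to0$, Lemma~\ref{lem:regularity}(ii) gives $\mathcal E(u(\cdot,t))\to\mathcal E(\lambda h)$ and $Du=-(au+x\cdot\nabla u)\to0$. In particular $tu_t$ is bounded, and for $s<t\le1$,
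$$
|u(\omega,t)-u(\omega,s)|\le C\min\{t^\a,(t-s)/t\}.
$$
So $P\le Ct^{\a(1-\a)}\to0$ if $\a<1$. Integration of~\eqref{eq:Lyapunov} ends the proof.
\end{proof}

We now describe the data that will be called \emph{admissible}.

\smallskip
\noindent\emph{Small dimensions, $N\le2a+3$. } The only admissible datum is $h=|x|^{-a}$.

\smallskip
\noindent\emph{Large dimensions, $N>2a+3$. } Let $k$ be the integer such that
\begin{equation}\label{eq:k}
2a+2<k\le2a+3.
\end{equation}
Then $k\le N-1$ and $c_1>0$. Write $x=(x',x'')\in\R^k\times\R^{N-k}$. Fix a smooth nonincreasing function $\zeta$, with $\zeta=1$ in $[0,1/2]$ and $\zeta=0$ in $[1,\infty)$. The admissible data are
$$
h_\delta(x)=|x|^{-a}\zeta\Big(\frac{|x'|}{\delta|x|}\Big),\qquad0<\delta<1/2.
$$
They satisfy $\int_S(|\nabla_Sh_\delta|^2+c_2h_\delta^2)\le C\delta^{k-2}$ and $\int_Sh_\delta^{p+1}\ge c\delta^k$. Therefore,
\begin{equation}\label{eq:small.energy}
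\sup_{\lambda>0}\mathcal E(\lambda h_\delta)\le\sup_{\lambda>0}\big(C\lambda^2\delta^{k-2}-c\lambda^{p+1}\delta^k\big)=C'\delta^{k-2a-2}\to0\quad\text{as }\delta\to0.
\end{equation}

\begin{lema}\label{lem:monotone}
Let $N>2a+3$ and $h=h_\delta$. Then $U_\lambda$ depends only on $|y'|$ and $|y''|$, and on each sphere centered at the origin it is a nonincreasing function of $|y'|$.
\end{lema}

\begin{proof}
These properties hold for $h$. They are preserved by dilations, by taking the $p$-th power, by sums and by limits. In view of the construction of $U_\lambda$ and the formulas for $Z$ and $Y$, it is enough to check that they pass from $f$ to $v=G(\cdot,t)*f$. Writing $f$ as a function of $|x|$ and $|x'|^2/|x|^2$, truncating in the first variable and mollifying, we may assume that $f\in C_c^\infty(\R^N_*)$.

Then $v$ is a smooth function of $\xi=|x'|^2$, $\eta=|x''|^2$ and $t$, and
$$
v_t=\mathcal Lv:=4\xi v_{\xi\xi}+2kv_\xi+4\eta v_{\eta\eta}+2(N-k)v_\eta.
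$$
The required monotonicity means that $w:=v_\eta-v_\xi\ge0$. Differentiating,
$$
w_t=\mathcal Lw+4(v_{\eta\eta}-v_{\xi\xi})=\mathcal Lw+4w_\xi+4w_\eta.
$$
So $w$ defines a bounded solution to the heat equation in $\R^{k+2}\times\R^{N-k+2}$. Its datum is nonnegative, and hence $w\ge0$.
\end{proof}

Although the linearized operator is not symmetric, blow-up limits of minimal profiles are stable.

\begin{lema}\label{lem:stable}
Let $N\ge2$, and let $U_n$ be minimal profiles with data $\lambda_nh_n$, $\lambda_n<\lambda^*(h_n)$. Let $\rho_n\to0$ and $x_n\in\R^N$, with $\rho_n|x_n|\to0$. Assume either that $|x_n|/\rho_n\to\infty$ and $\mathcal O=\R^N$, or that $x_n=0$ and $\mathcal O=\R^N_*$. If $V_n(z):=\rho_n^aU_n(x_n+\rho_nz)$ converges locally uniformly in $\mathcal O$ to $V\in C^2(\mathcal O)$, then $V$ is stable in $\mathcal O$.
\end{lema}

\begin{proof}
Otherwise $-\Delta-pV^{p-1}$ has a negative first Dirichlet eigenvalue $-\kappa$ in a ball or annulus $\Omega\Subset\mathcal O$. Let $\phi\in C^2(\overline\Omega)$ be a positive eigenfunction, and $\xi=\phi+\ep\phi^2$. If $\ep>0$ is small, Hopf's lemma gives
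\begin{equation}\label{eq:strict}
-\Delta\xi-pV^{p-1}\xi\le-\frac\kappa2\phi-2\ep|\nabla\phi|^2\le-c<0\quad\text{in }\Omega.
\end{equation}
Extend $\xi$ by zero to a Lipschitz function, and set $\Xi(y)=\xi((y-x_n)/\rho_n)$.

Let $\Psi$ be the function associated with $U_n$ by Lemma~\ref{lem:branch}. After multiplying it by a constant, $\Psi\ge\Xi$, with equality at some point $\bar y\in x_n+\rho_n\Omega$. For $1/2<s<1$,
$$
\psi(\bar y,s)\ge\Xi(s^{-\theta}\bar y)\ge\psi(\bar y,1)-C(1-s)|\bar y|/\rho_n.
$$
For $s\le1/2$ we have $\psi(\bar y,1)-\psi(\bar y,s)\le\max\xi$. Thus $\partial_t^\a\psi(\bar y,1)\le C(1+|\bar y|/\rho_n)$, directly if $\a=1$, and by~\eqref{eq:Marchaud} if $\a<1$. Since also $-\Delta\Psi(\bar y)\le-\Delta\Xi(\bar y)$, we deduce from~\eqref{eq:linearized} that
$$
pV_n^{p-1}\xi\le-\Delta\xi+C(\rho_n^2+\rho_n|\bar y|)\quad\text{at some point of }\Omega.
$$
This contradicts~\eqref{eq:strict} for large $n$.
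\end{proof}

\begin{prop}\label{prop:inner}
There are $\ep_0,C_0>0$, depending only on $N$, $p$, $\a$ and $b$, with the following property. Let $h$ be admissible and $0<\lambda<\lambda^*(h)$. If $N>2a+3$, assume that $I(U_\lambda)\le\ep_0$. If $U_\lambda/\Theta$ attains its supremum at $y_0$, then
\begin{equation}\label{eq:polynomial}
M(U_\lambda)\le C_0(1+|y_0|)^{2a}.
\end{equation}
\end{prop}

\begin{proof}
If not, there are minimal profiles $U_n$, with admissible data and maximum points $y_n$, such that $M_n=M(U_n)$ satisfies
$$
M_n(1+|y_n|)^{-2a}\to\infty.
$$
In large dimensions we have in addition $I(U_n)\to0$, and by Lemma~\ref{lem:monotone} we may take $y_n=|y_n|e_N$. Let $J_n$ be as in~\eqref{eq:elliptic}, and
$$
\mu_n:=|y_n|^aU_n(y_n)=M_n\min\{|y_n|^{a-b},1\}.
$$
Up to a subsequence, one of the following cases occurs.

\smallskip
\noindent\emph{Intermediate scales: $\mu_n\to\infty$. } Let
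$$
\rho_n=U_n(y_n)^{-1/a}=\mu_n^{-1/a}|y_n|,\qquad V_n(z)=\rho_n^aU_n(y_n+\rho_nz).
$$
Then $|y_n|/\rho_n\to\infty$, $V_n(0)=1$, and $V_n\le1+o(1)$ on compact sets. Moreover,
$$
\eta_n:=\frac{M_n}{\mu_n}\rho_n|y_n|=\begin{cases}
M_n^{-1/a}|y_n|^2,&|y_n|\ge1,\\
\mu_n^{-1/a}|y_n|^{2+b-a},&|y_n|\le1,
\end{cases}
$$
tends to zero. In particular $\rho_n|y_n|\to0$ and $\rho_n\to0$. By~\eqref{eq:elliptic}, with $y=y_n+\rho_nz$,
\begin{equation}\label{eq:rescaled}
-\Delta V_n=V_n^p+f_n+\operatorname{div}\mathbf g_n,\qquad f_n=c_0\rho_n^{a+2}J_n(y),\quad\mathbf g_n=\theta\rho_n^{a+1}yJ_n(y).
\end{equation}
On compact sets, $|f_n|+|\mathbf g_n|\le C\eta_n$ for large $n$. By interior H\"older estimates, a subsequence converges locally uniformly to a solution of $-\Delta V=V^p$ in $\R^N$, with $0\le V\le V(0)=1$. This is impossible if $N\le2$. If $N\ge3$, then $V$ is stable by Lemma~\ref{lem:stable}, which contradicts~\eqref{eq:Farina} in small dimensions.

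In large dimensions $U_n$ depends only on $y'$ and $|y''|$, and
$$
|y_n''+\rho_nz''|=|y_n|+\rho_n(z_N+o(1))
$$
locally uniformly. Hence $V$ depends only on $(z',z_N)\in\R^{k+1}$. It is stable in $\R^{k+1}$, as one sees by multiplying test functions by slowly varying cut-offs in the other variables. Since $k+1\le2a+4$, we again contradict~\eqref{eq:Farina}.

\smallskip
\noindent\emph{Inner scale: $\mu_n$ is bounded. } In this case $y_n\to0$. Let
$$
\rho_n=M_n^{-1/(a-b)}\to0,\qquad V_n(z)=\rho_n^aU_n(\rho_nz).
$$
Then $V_n\le|z|^{-b}$, with equality at $z_n=y_n/\rho_n$, and $|z_n|^{a-b}=\mu_n$ is bounded. Equation~\eqref{eq:rescaled} holds in $\mathcal D'(\R^N)$ with $y=\rho_nz$, and
$$
V_n^p\le|z|^{-m},\qquad|f_n|+|z|^{-1}|\mathbf g_n|\le C\rho_n^{2+b-a}|z|^{-a}.
$$
In $B_2$ write $V_n$ as the Newtonian potential of $(V_n^p+f_n)\chi_{B_2}+\operatorname{div}(\mathbf g_n\chi_{B_2})$ plus a harmonic function, which is bounded in $L^1(B_2)$. Since $a<m<N$ and $b'>\max\{m-2,0\}$, we obtain $V_n\le C|z|^{-b'}$ in $B_1$. As $b'<b$, the points $z_n$ stay away from the origin. Thus a subsequence converges locally uniformly in $\R^N_*$ to a function $V$ such that
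$$
V\not\equiv0,\qquad0\le V\le|z|^{-b},\qquad-\Delta V=V^p\quad\text{in }\mathcal D'(\R^N).
$$

In large dimensions $I(V_n)=I(U_n)\to0$, so $V$ is homogeneous of degree $-a$. Then $V(z)=r^aV(rz)\le r^{a-b}|z|^{-b}$ for all $r>0$. Letting $r\to0$ we get $V\equiv0$, a contradiction.

In small dimensions we first remove the singularity. If $V=O(|z|^{-\gamma})$ at the origin, $0\le\gamma\le b$, the potential estimate gives $V=O(|z|^{-\gamma'})$ for all $\gamma'\ge0$ with $\gamma'>p\gamma-2$. Since $\gamma-(p\gamma-2)\ge2-(m-b)>0$, after finitely many steps we find that $V$ is bounded, hence $C^2$. This is impossible if $N\le2$. If $N\ge3$, then $V$ is stable in $\R^N_*$ by Lemma~\ref{lem:stable}, and so in $\R^N$, because points have zero capacity. This contradicts~\eqref{eq:Farina}.
\end{proof}

\emph{From now on $h$ is fixed.} In small dimensions $h=|x|^{-a}$. In large dimensions $h=h_\delta$, with $\delta$ so small that $I(U_\lambda)\le\ep_0$ for all $\lambda\in(0,\lambda^*)$. This is possible by Lemma~\ref{lem:energy} and~\eqref{eq:small.energy}.

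\section{Exterior region}

To obtain Theorem~\ref{teo:rates} it remains to show that the maximum points in Proposition~\ref{prop:inner} do not escape to infinity. By~\eqref{eq:dictionary}, large values of $|y|$ correspond to small times in~\eqref{eq:sphere}.

\begin{proof}[Proof of Theorem~\ref{teo:rates}]
Let $\lambda<\lambda^*$, $U=U_\lambda$, $u=u_\lambda$ and $M=M(U)$. Constants may depend on $h$, but not on $\lambda$. Set $A=1+\lambda^*\max_Sh$. To bound $M$ we may assume that $M\ge4(A+1)$. The quotient $U/\Theta$ tends to zero at the origin, and by Lemma~\ref{lem:regularity}(ii) it is less than $A$ near infinity. So it attains its supremum at some $y_0$, and~\eqref{eq:polynomial} holds. We have to bound $|y_0|$.

We first construct a barrier. Fix $\sigma\in(1/p,1)$, and define $L>0$ by
$$
\frac{L(1-\sigma)}\sigma=1+\theta(5N+1).
$$
Let $\bar u=A+Bt_+^\a$. For $t>0$,
$$
\begin{aligned}
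\A\bar u&=B\,\Gamma(1+\a)+c_2A+(2c_1+c_2-4)Bt^\a,\\
\A t_+^L&=t^L\Big(\frac{\Gamma(L+1)}{\Gamma(L+1-\a)}t^{-\a}-\frac{L^2}{\theta^2}+\frac{c_1L}\theta+c_2\Big).
\end{aligned}
$$
We choose first $B$ large and then $t_0\in(0,1)$ small, so that $Bt_0^\a\le1$ and
$$
\A t_+^L\ge0,\qquad\A\bar u>\sup_{v\ge0}\big(v^p-\sigma pv^{p-1}(v-A-1)\big)\qquad\text{for }0<t\le t_0.
$$
The supremum is finite because $\sigma p>1$. Then $w=u-\bar u\ge u-A-1$ satisfies
\begin{equation}\label{eq:sub}
\A w<\sigma pu^{p-1}w\quad\text{in }S\times(0,t_0].
\end{equation}
Let $\psi$ be as in Lemma~\ref{lem:branch}, normalized by $\min_S\psi(\cdot,t_0)=1$. By~\eqref{eq:linearized}, $\A\psi\ge pu^{p-1}\psi$. We claim that
\begin{equation}\label{eq:barrier}
w\le M\psi^\sigma(t/t_0)^{L(1-\sigma)}\quad\text{in }S\times(0,t_0].
\end{equation}
This is true at $t=t_0$, since $u\le M$ on $S$. Also, $w<0$ for $t\le0$ and for small $t>0$. So, if~\eqref{eq:barrier} fails, $w\psi^{-\sigma}t^{-L(1-\sigma)}$ has a positive maximum at a point $(\omega_1,t_1)$ with $0<t_1<t_0$. By the inequality between geometric and arithmetic means,
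$$
f:=w(\omega_1,t_1)\Big(\sigma\frac\psi{\psi(\omega_1,t_1)}+(1-\sigma)\frac{t_+^L}{t_1^L}\Big)-w\ge0\quad\text{in }S\times(-\infty,t_0],
$$
and $f(\omega_1,t_1)=0$. Hence $\A f(\omega_1,t_1)\le0$; see~\eqref{eq:Marchaud}. It follows that $\A w\ge\sigma pu^{p-1}w$ at that point, against~\eqref{eq:sub}. This proves~\eqref{eq:barrier}.

Let $R_0=t_0^{-\theta}$, and assume that $|y_0|\ge R_0+3$. By~\eqref{eq:kernels} and~\eqref{eq:K.bound} with $e=0$,
$$
|\nabla(|y|^aU)|\le CM^p\quad\text{for }|y|\ge1.
$$
Since $|y_0|^aU(y_0)=M$, and $M^{p-1}\le C|y_0|^4$ by~\eqref{eq:polynomial}, we have $|y|^aU\ge M/2$ in a ball $\mathcal B$ with center $y_0$ and radius $c|y_0|^{-4}\le1$. At the corresponding points $(\omega,t)$ we have $u\ge1$ and $w\ge M/4$. Thus~\eqref{eq:barrier} forces $\psi\ge ct^{-L(1-\sigma)/\sigma}$ there. In terms of profiles,
\begin{equation}\label{eq:Psi.large}
U^{p-1}\Psi\ge c|y_0|^{-ap+\frac1\theta+5N+1}\quad\text{in }\mathcal B.
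\end{equation}

On the other hand, a change of variables in~\eqref{eq:K} gives
$$
KF(y)=\int_{\R^N}F(z)\int_0^1Y(y-s^\theta z,1-s)s^{\theta(N-ap)}\dd s{\rm d}z.
$$
If $|y|=R_0$, $|z|>2$ and $1/2<s^\theta|z|<1$, then $s\le1/4$ and $Y(y-s^\theta z,1-s)\ge c>0$. So, for $F\ge0$,
$$
KF(y)\ge c\int_{\{|z|>2\}}|z|^{ap-N-\frac1\theta}F(z)\dd z\quad\text{if }|y|=R_0.
$$
Together with~\eqref{eq:linearized} and~\eqref{eq:Psi.large}, this yields
$$
R_0^{-a}=\min_{|y|=R_0}\Psi(y)\ge c|\mathcal B|\,|y_0|^{4N+1}\ge c|y_0|.
$$
Hence $|y_0|$, and therefore $M$, are bounded independently of $\lambda$.

By monotonicity and the compactness of $K$, $U_\lambda$ converges in $X$ as $\lambda\nearrow\lambda^*$. The limit $U_{\lambda^*}$ solves~\eqref{eq:profile} with $\lambda=\lambda^*$ and satisfies the same bound. It is minimal, since any solution with this parameter lies above every $U_\lambda$.
\end{proof}

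\section{Nonuniqueness in $\R^N$}

We now continue the branch past $U_*:=U_{\lambda^*}$, and then truncate the datum. Fix $\nu\in(0,a-b)$. Along with Theorem~\ref{teo:selfsimilar} we will show that the profile $\widehat U$ of the second solution satisfies
\begin{equation}\label{eq:weak.instability}
\spr(T_\nu[\widehat U])<1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:selfsimilar}]
Let $T=T[U_*]$. The spectral radius is continuous on compact operators, so $\spr(T)\le1$ by Lemma~\ref{lem:branch}. If $\spr(T)<1$, the implicit function theorem would give solutions to~\eqref{eq:profile} with $\lambda>\lambda^*$. Hence $\spr(T)=1$, and there is a nontrivial measure $0\le\mu\in X^*$ with $\mu\circ T=\mu$. It is strictly positive: if $0\le W\in X$ and $W\not\equiv0$, then $\mu(W)=\mu(TW)>0$.

Consider the operator
$$
(W,\kappa)\mapsto(W-TW-\kappa H,\ \mu(W))\quad\text{in }X\times\R.
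$$
Let $(W,\kappa)$ be in its kernel. Applying $\mu$ to the first component we get $\kappa=0$, so $TW=W$. Then $TW_\pm-W_\pm\ge0$, and since $\mu$ vanishes on these functions, $TW_\pm=W_\pm$. If $W\not\equiv0$, the condition $\mu(W)=0$ makes both $W_+$ and $W_-$ nontrivial. They would then both be positive everywhere, which is absurd. Being an injective compact perturbation of the identity, the operator is invertible.

The implicit function theorem now provides a continuous curve $(U(\ep),\lambda(\ep))$ of solutions to~\eqref{eq:profile}, with
$$
(U(0),\lambda(0))=(U_*,\lambda^*),\qquad\mu(U(\ep)-U_*)=\ep.
$$
Let $\ep>0$ be small. Subtracting the equations and applying $\mu$, strict convexity gives
$$
(\lambda^*-\lambda(\ep))\mu(H)=\mu\Big(K\big(U(\ep)^p-U_*^p-pU_*^{p-1}(U(\ep)-U_*)\big)\Big)>0.
$$
So $\lambda(\ep)<\lambda^*$, and every $\lambda<\lambda^*$ close to $\lambda^*$ equals $\lambda(\ep)$ for some small $\ep>0$. Set $\widehat U=U(\ep)$. Then $\widehat U\ge U_\lambda$, and $\mu(\widehat U)>\mu(U_*)\ge\mu(U_\lambda)$. Therefore $\widehat U-U_\lambda=K(\widehat U^p-U_\lambda^p)>0$.

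By continuity, \eqref{eq:weak.instability} holds for small $\ep$ if $r:=\spr(T_\nu[U_*])<1$. If $r>0$, let $W\ge0$ be a corresponding eigenfunction. From~\eqref{eq:K}, $T_\nu[U_*]W<TW$ everywhere. Thus $r\mu(W)<\mu(TW)=\mu(W)$, and $r<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Take $\lambda$ and $\widehat u$ as above. Let $u_0=\lambda h\chi$, where $\chi\in C_c^\infty(\R^N)$, $0\le\chi\le1$, and $\chi=1$ in $B_1$. Then $0\le\lambda h-u_0\le\lambda|x|^\nu h$.

By~\eqref{eq:Z.in.X}, $E:=Z(\cdot,1)*(\lambda|x|^\nu h)\in X$. By~\eqref{eq:weak.instability}, the series $W=\sum_{j\ge0}T_\nu[\widehat U]^jE$ converges in $X$. The function $w(x,t)=t^{\theta(\nu-a)}W(xt^{-\theta})\ge0$ satisfies
$$
w=Z*(\lambda|x|^\nu h)+\Y(p\widehat u^{p-1}w).
$$
The map $\mathcal Fu=Z*u_0+\Y(u^p)$ preserves order among nonnegative functions. If $0\le u\le\widehat u$ and $\widehat u-u\le w$, then, by convexity,
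$$
0\le\widehat u-\mathcal Fu=Z*(\lambda h-u_0)+\Y(\widehat u^p-u^p)\le w.
$$
Hence the iterates $\mathcal F^j\widehat u$ decrease to a solution $u_2$ with $\widehat u-w\le u_2\le\widehat u$. The iterates $\mathcal F^j0$ increase to a solution $u_1>0$ with $u_1\le\min\{u_\lambda,u_2\}$. Both satisfy~\eqref{eq:rates}, since $M(\widehat U)<\infty$. Moreover,
$$
u_2(x,t)-u_1(x,t)\ge t^{-\theta a}\big(\widehat U-U_\lambda-t^{\theta\nu}W\big)(xt^{-\theta}).
$$
The right-hand side is positive for $t^\theta\le|x|\le2t^\theta$ if $t$ is small. So $u_2-u_1=\Y(u_2^p-u_1^p)>0$ for all $t>0$.

We turn to integrability. Let $u$ be either solution. By~\eqref{eq:rates},
$$
u^p\le f_0+C_1u,\qquad f_0:=Ct^{\theta(m-ap)}|x|^{-m}\chi_{B_1}(x).
$$
Therefore $u\le v+C_1\Y u$, where $v=Z*u_0+\Y f_0$ satisfies $\|v(\cdot,t)\|_{L^1}\le C(1+t^{\theta(m-a)})$. Iterating,
$$
u\le\sum_{i<j}(C_1\Y)^iv+(C_1\Y)^ju.
$$
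Both for the norm of $L^1(\R^N)$ and for the norm $\sup|x|^a|f|$, we have
$$
\|\Y f(\cdot,t)\|\le C\int_0^t(t-s)^{\a-1}\|f(\cdot,s)\|\dd s.
$$
So, on a time interval $(0,\tau)$, the norm of $(C_1\Y)^j$ is at most $(C\tau^\a)^j/\Gamma(1+j\a)$. With the second norm we see that $(C_1\Y)^ju\to0$. With the first one we then conclude that $\|u(\cdot,t)\|_{L^1}$ is bounded in $(0,\tau)$.

It follows that $\|u^p(\cdot,t)\|_{L^1}\le Ct^{\theta(m-ap)}$ in $(0,\tau)$, and $\|\Y(u^p)(\cdot,t)\|_{L^1}\le Ct^{\theta(m-a)}$, which tends to zero as $t\to0$. The kernels are continuous in $t>0$ with values in $L^1$, and $Z(\cdot,t)$ is an approximation of the identity. Thus~\eqref{eq:mild} gives $u\in C([0,\infty);L^1(\R^N))$, with $u(\cdot,0)=u_0$. Since $u\le C|x|^{-a}$, the solution is also bounded in weak $L^\ell$. By interpolation, $u\in C([0,\infty);L^q(\R^N))$ for all $1\le q<\ell$.

Finally, let $\a=1$. Restarting Duhamel's formula at $t=1/2$,
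$$
\widehat U=G(\cdot,1/2)*\widehat u(\cdot,1/2)+\int_{1/2}^1G(\cdot,1-s)*\widehat u^p(\cdot,s)\dd s.
$$
The first term is bounded. If $\widehat U\le C|y|^{-\gamma}$ with $0\le\gamma\le b$, then~\eqref{eq:kernels} and the decay of $\widehat U$ at infinity give $\widehat U\le C|y|^{-\gamma'}$ for all $\gamma'\in[0,\gamma]$ with $\gamma'>p\gamma-2$. As in Proposition~\ref{prop:inner}, finitely many steps show that $\widehat U$ is bounded. Hence $u_i\le\widehat u\le Ct^{-1/(p-1)}$, and by parabolic regularity both solutions are classical for $t>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BVV} M.-F. Bidaut-V\'eron, L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

\bibitem{BCNW} A. Boscaggin, F. Colasuonno, B. Noris, T. Weth, \emph{A supercritical elliptic equation in the annulus}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023), 157--183.

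\bibitem{BC} H. Brezis, T. Cazenave, \emph{A nonlinear heat equation with singular initial data}, J. Anal. Math. 68 (1996), 277--304.

\bibitem{CQW1} C. Cort\'azar, F. Quir\'os, N. Wolanski, \emph{Decay/growth rates for inhomogeneous heat equations with memory. The case of large dimensions}, arXiv:2107.01741.

\bibitem{CQW2} C. Cort\'azar, F. Quir\'os, N. Wolanski, \emph{A semilinear problem associated to the space-time fractional heat equation in $\R^N$}, arXiv:2405.18612.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. 58 (1975), 207--218.

\bibitem{Da} C. M. Dafermos, \emph{Asymptotic stability in viscoelasticity}, Arch. Rational Mech. Anal. 37 (1970), 297--308.

\bibitem{Fa} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007), 537--561.

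\bibitem{GV} V. A. Galaktionov, J. L. V\'azquez, \emph{Continuation of blowup solutions of nonlinear heat equations in several space dimensions}, Comm. Pure Appl. Math. 50 (1997), 1--67.

\bibitem{GS} B. Gidas, J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{GHLL} I. Glogi\'c, M. Hofmanov\'a, T. Lange, E. Luongo, \emph{Non-uniqueness of mild solutions to supercritical heat equations}, preprint (2025).

\bibitem{HW} A. Haraux, F. B. Weissler, \emph{Non-uniqueness for a semilinear initial value problem}, Indiana Univ. Math. J. 31 (1982), 167--189.

\bibitem{JS} H. Jia, V. \v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015), 3734--3766.

\bibitem{Na} Y. Naito, \emph{Non-uniqueness of solutions to the Cauchy problem for semilinear heat equations with singular initial data}, Math. Ann. 329 (2004), 161--196.

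\bibitem{SW} Ph. Souplet, F. B. Weissler, \emph{Regular self-similar solutions of the nonlinear heat equation with initial data above the singular steady state}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 213--235.

\bibitem{We} F. B. Weissler, \emph{Local existence and nonexistence for semilinear parabolic equations in $L^p$}, Indiana Univ. Math. J. 29 (1980), 79--102.

\bibitem{ZS} Q.-G. Zhang, H.-R. Sun, \emph{The blow-up and global existence of solutions of Cauchy problems for a time fractional diffusion equation}, Topol. Methods Nonlinear Anal. 46 (2015), 69--92.

\end{thebibliography}

\end{document}
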